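\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\Chat{\widehat{\mathcal{C}}}
\def\Phat{\widehat{\Phi}}
\def\co{\colon}
\def\conn{\mathbin{\#}}
\def\sm{\smallsetminus}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cs}{cs}

\numberwithin{equation}{section}

\title{String link concordance determines the ambient homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an oriented homology $3$-sphere $Y$ is determined by the set of homology concordance classes of the string links that it contains. This holds for smooth, piecewise-linear, locally flat, and even wild concordances. In fact $Y$ is determined by the collections of Milnor invariants of its string links, although up to any fixed length the same collections occur in every homology sphere. We also characterize when every collection that occurs in $Y$ occurs in a second homology sphere $Y'$. As a consequence, for each $m\ge2$ and in each category, the homology concordance group of $m$-strand string links is not generated by string links in finitely many $3$-manifolds.
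\end{abstract}

\maketitle

\section{Introduction}

A \emph{homology sphere} is a closed, oriented $3$-manifold $Y$ with the integral homology of $S^3$. Let $Y^\circ$ be the complement of an open ball in $Y$, and identify $\partial Y^\circ$ with $S^2=\partial(D^2\times I)$, preserving orientation. Fix points $z_1,\dots,z_m$ in the interior of $D^2$. An \emph{$m$-strand string link} in $Y$ consists of these choices together with a union $L\subset Y^\circ$ of $m$ disjoint, smooth, properly embedded arcs, the $i$th of which runs from $(z_i,0)$ to $(z_i,1)$. A one-strand string link is the same thing as an oriented knot.

A \emph{homology concordance} from $(Y_0,L_0)$ to $(Y_1,L_1)$ is a pair $(W,A)$. Here $W$ is a compact, oriented, acyclic $4$-manifold with
\[
\partial W=-Y_0^\circ\cup(S^2\times I)\cup Y_1^\circ,
\]
and $A\subset W$ is a union of $m$ disjoint embedded squares with
\[
A\cap\partial W=\partial A=L_0\cup(\partial L_0\times I)\cup L_1.
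\]
We obtain four equivalence relations by requiring $(W,A)$ to be smooth, piecewise-linear (PL) but not necessarily locally flat, topological and locally flat, or merely topological. In the last case $A$ may be wild. For each of them, stacking makes the equivalence classes into a group $\Chat(m)$. The product of string links in $Y$ and $Y'$ lies in $Y\conn Y'$, and the inverse of a string link in $Y$ lies in $-Y$.

The question behind this paper is how much of $Y$ is remembered by the classes that can be represented in $Y$. It originates with Matsumoto \cite[Problem 1.31]{Kirby}, who considered knots in the boundaries of smooth homology balls. A.~S.~Levine \cite{ALevine} found such a knot that is not smoothly homology concordant to any knot in $S^3$. Hom, Levine, and Lidman \cite{HLL} then proved that no finite set of manifolds contains enough knots to generate the resulting group. Its quotient by the knots in $S^3$ has infinite rank, by work of Zhou \cite{Zhou}, and has a $\Z^\infty$ summand, by work of Dai, Hom, Stoffregen, and Truong \cite{DHST}.

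These results come from Heegaard Floer homology. They are confined to the smooth and PL categories, and they do not identify the ambient manifold. Hom, Levine, and Lidman asked what happens topologically. Davis \cite{Davis1,Davis2} gave evidence that the ambient manifold is then forgotten altogether: modulo any term of the solvable or Whitney tower filtration, every knot or link in a homology sphere is equivalent to one in $S^3$.

For string links, we show that nothing is forgotten.

\begin{theorem}\label{thm:main}
Let $m\ge2$, and use any one of the four notions of homology concordance.
\begin{enumerate}
\item\label{it:rigid} Let $Y$ and $Y'$ be homology spheres of Heegaard genus at most $m$. The string links in $Y$ and in $Y'$ represent the same subset of $\Chat(m)$ if and only if there is an orientation-preserving homeomorphism $Y\cong Y'$.
\item\label{it:gen} The string links in finitely many homology spheres never generate $\Chat(m)$. The subgroup that they generate omits a string link in the boundary of a smooth contractible $4$-manifold.
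\end{enumerate}
\end{theorem}

The only invariants that we use are those of Milnor \cite{Milnor}. Write $\mu_L$ for the collection of all Milnor invariants of $L$, of every length and with repeated indices allowed. It is preserved by all four kinds of concordance (Lemma \ref{lem:invariance}). Put
\[
\cM_m(Y)=\{\mu_L\mid L\text{ is an $m$-strand string link in }Y\},
\]
and write $Y\preceq Y'$ if $\cM_m(Y)\subset\cM_m(Y')$ for all $m$. By a theorem of Habegger and Lin \cite{HabeggerLin}, the invariants of $L$ up to any fixed length are shared by a string link in $S^3$, and hence by one in any homology sphere. So the finite truncations of $\cM_m(Y)$ do not depend on $Y$. Nevertheless:

\begin{theorem}\label{thm:order}
If $Y\preceq Y'$ and $Y'\preceq Y$, then there is an orientation-preserving homeomorphism $Y\cong Y'$.
\end{theorem}

The relation $\preceq$ can be tested on a single string link, and it has a purely algebraic description. Call $L$ a \emph{Heegaard string link} if its exterior is a handlebody. A genus $m$ Heegaard splitting of $Y$ provides one with $m$ strands: write one of the two handlebodies as a ball with $m$ one-handles, and take the cores of the handles. Let $\gamma_kG$ denote the lower central series of a group $G$, and let $[Y]\in H_3(\pi_1Y)$ denote the image of the fundamental class.

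\begin{theorem}\label{thm:criterion}
Let $L$ be an $m$-strand Heegaard string link in $Y$. Let $F$ be the (free) fundamental group of its exterior and $x_1,\dots,x_m\in F$ its meridians, so that $\pi_1Y=F/\nc{x_1,\dots,x_m}$. For a homology sphere $Y'$, the following are equivalent.
\begin{enumerate}
\item\label{it:all} $Y\preceq Y'$.
\item\label{it:one} Some string link in $Y'$ has the same Milnor invariants as $L$.
\item\label{it:alg} There exist a finitely generated group $\Gamma$, a homomorphism $j\co F\to\Gamma$ inducing isomorphisms $F/\gamma_kF\cong\Gamma/\gamma_k\Gamma$ for all $k$, and an epimorphism
\[
q\co\pi_1Y'\to Q=\Gamma/\nc{j(x_1),\dots,j(x_m)}
\]
such that $q_*[Y']=f_*[Y]$ in $H_3(Q)$. Here $f\co\pi_1Y\to Q$ is induced by $j$.
\end{enumerate}
\end{theorem}

The proof uses a recent theorem of Ionin, Ivanov, Kuzminskiy, and Mikhailov \cite{IIKM} on the homology of parafree groups, together with a surgery argument modeled on J.~P.~Levine's realization theorems \cite{JLevine}.

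Condition \eqref{it:alg} would say nothing about $Y'$ if $Q$ could be trivial. Nilpotent quotients cannot rule this out, because $Q$ is perfect. We use unitary representations instead.

\begin{proposition}\label{prop:extend}
Let $F$ be a free group of finite rank, let $\Gamma$ be finitely generated, and let $j\co F\to\Gamma$ induce isomorphisms on all lower central quotients. Then every homomorphism $F\to U(N)$ factors through $j$.
\end{proposition}

If $\Gamma$ is obtained from $F$ by adding equally many generators and relations, this is a case of the theorem of Gerstenhaber and Rothaus \cite{GR}. That theorem underlies the use of representations in the study of ribbon concordance \cite{Gordon,DLVW,Agol}. We have no such presentation, just as an arbitrary concordance need not be ribbon.

Say that $Y'$ \emph{carries} $Y$ if there are a group $Q$, a homomorphism $f\co\pi_1Y\to Q$, and an epimorphism $q\co\pi_1Y'\to Q$ such that $f_*[Y]=q_*[Y']$ and every finite-dimensional unitary representation of $\pi_1Y$ factors through $f$. The groups of closed $3$-manifolds are residually finite, by \cite{Hempel} and geometrization, so such an $f$ is injective. The next statement adapts Agol's proof \cite{Agol} that ribbon concordance is a partial order.

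\begin{proposition}\label{prop:carry}
If each of $Y$ and $Y'$ carries the other, then there is an orientation-preserving homeomorphism $Y\cong Y'$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Proposition \ref{prop:carry}, it suffices to show that
\begin{equation}\label{eq:carry}
Y\preceq Y'\quad\Longrightarrow\quad Y'\text{ carries }Y.
\end{equation}
Take $\Gamma$, $Q$, $f$, and $q$ from Theorem \ref{thm:criterion}. A unitary representation of $\pi_1Y$ is a representation of $F$ that kills each $x_i$. By Proposition \ref{prop:extend}, it comes from a representation of $\Gamma$. The latter kills each $j(x_i)$, so it descends to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \eqref{it:rigid}]
One direction is clear. For the other, note that both manifolds contain $m$-strand Heegaard string links. If they represent the same classes, then Lemma \ref{lem:invariance} and Theorem \ref{thm:criterion} give $Y\preceq Y'$ and $Y'\preceq Y$. Now apply Theorem \ref{thm:order}.
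\end{proof}

\begin{example}
Let $L$ be a two-strand Heegaard string link in the Poincar\'e sphere $P$. If a string link in $Y'$ has the same Milnor invariants as $L$, then by \eqref{eq:carry} the binary icosahedral group embeds in a quotient of $\pi_1Y'$. Thus $Y'\ne S^3$. Also $Y'\neq-P$, since $P\preceq-P$ would imply $-P\preceq P$ by reflection, and $P$ has no orientation-reversing homeomorphism.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main} \eqref{it:gen}]
For a representation $\rho\co\pi_1Y\to SU(2)$, the Chern--Simons invariant $\cs(\rho)\in\R/\Z$ is the value on $\rho_*[Y]$ of a homomorphism defined on the third homology of the discrete group $SU(2)$ \cite{CheegerSimons}. It is locally constant in $\rho$, so it takes finitely many values for each $Y$. Given homology spheres $Z_1,\dots,Z_r$, let $\Lambda\subset\R/\Z$ be the subgroup generated by all of their Chern--Simons invariants. It is finitely generated, and it contains the Chern--Simons invariants of every connected sum of copies of the $\pm Z_i$. Choose an odd prime $p$ such that $\Lambda$ has no element of order $p$.

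Let $Y$ be the Brieskorn sphere $\Sigma(a_1,a_2,a_3)=\Sigma(p,p+1,p+2)$. It has Heegaard genus two, and it bounds a smooth contractible manifold \cite{CassonHarer}. By \cite{FS,KirkKlassen}, it has an irreducible $SU(2)$ representation $\rho$, and
\[
\cs(\rho)=\pm\frac{e^2}{4a},\qquad a=a_1a_2a_3,\qquad e=\sum_{i=1}^3\ell_i\frac{a}{a_i},
\]
for some integers $0<\ell_i<a_i$. Since $p\nmid e$, the order of $\cs(\rho)$ is divisible by $p$. Hence $\cs(\rho)\notin\Lambda$.

Suppose that the class of an $m$-strand Heegaard string link in $Y$ lies in the subgroup generated by string links in the $Z_i$. Then it is represented in a connected sum $Y'$ of copies of the $\pm Z_i$. By Lemma \ref{lem:invariance}, Theorem \ref{thm:criterion}, and \eqref{eq:carry}, $Y'$ carries $Y$. Write $\rho=\bar\rho\circ f$ with $\bar\rho\co Q\to U(2)$. Since $Q$ is perfect, $\bar\rho$ takes values in $SU(2)$. Then $\cs(\rho)=\cs(\bar\rho\circ q)\in\Lambda$, a contradiction.
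\end{proof}

The order $\preceq$ contains two familiar relations between $3$-manifolds. Recall that a smooth homology cobordism from $Y$ to $Y'$ is \emph{ribbon} if it is built from $Y\times I$ with $1$- and $2$-handles only.

\begin{corollary}\label{cor:mixed}
If there is a degree one map $Y'\to Y$, or a ribbon integral homology cobordism from $Y$ to $Y'$, then $Y\preceq Y'$. Hence these two relations together generate a partial order on the oriented homeomorphism types of homology spheres.
\end{corollary}

Each relation has been studied by itself. See Rong \cite{Rong} for degree one maps, and Friedl--Misev--Zentner \cite{FMZ} and Huber \cite{Huber} for ribbon cobordisms between irreducible manifolds. The corollary allows the two kinds of step to be mixed.

We close the introduction by describing what these results leave open.

\begin{remark}
We do not prove the analogue of Theorem \ref{thm:main} for knots, whose Milnor invariants all vanish, or for links without a basing. Nor do we address the other half of Matsumoto's problem, which asks whether a knot in $S^3$ that is slice in a homology ball is slice in $B^4$.

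The results do apply to knots equipped with Seifert surfaces. If a thickened Seifert surface is written as a ball with one-handles, then a locally flat concordance of thickened surfaces gives a concordance of string links. A fiber surface gives a Heegaard string link, and every homology sphere contains a fibered knot. Thus $Y$ is determined by the homology concordance classes of its thickened Seifert surfaces.
\end{remark}

\begin{remark}
We do not know whether the bound on Heegaard genus in Theorem \ref{thm:main} \eqref{it:rigid} is needed, that is, whether two strands always suffice. We also do not know whether $\preceq$ is larger than the order generated by the two relations of Corollary \ref{cor:mixed}.
\end{remark}

\subsection*{Organization}
Section \ref{sec:milnor} recalls Milnor invariants and checks their invariance. Proposition \ref{prop:extend} is proved in Section \ref{sec:extend}. Section \ref{sec:change} contains the proofs of Theorem \ref{thm:criterion} and Corollary \ref{cor:mixed}, and Section \ref{sec:recover} contains the proof of Proposition \ref{prop:carry}. Homology has integer coefficients except in Section \ref{sec:extend}, where we use $\F=\Z/2$.

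\section{Milnor invariants and concordance}\label{sec:milnor}

We will use Stallings' theorem \cite{Stallings} in the following form: a homology equivalence between connected spaces with the homotopy type of CW complexes induces isomorphisms on all lower central quotients of the fundamental group. No finiteness hypothesis is needed.

Let $L$ be an $m$-strand string link in $Y$. The union of the deleted ball and a tubular neighborhood of $L$ is a genus $m$ handlebody $H$, and
\[
Y=H\cup_\Sigma E,
\]
where $E$ is the exterior of $L$ and $\Sigma=\partial H$. Choose a basepoint on $\partial D^2\times\{0\}$. Let $\Phi$ be the fundamental group of the bottom punctured disk, which is free on the standard meridians $x_1,\dots,x_m$. By Alexander duality, the inclusion of this punctured disk into $E$ is a homology equivalence.

Let $x_i'$ be the corresponding meridians in the top disk, joined to the basepoint by a vertical arc in $\partial D^2\times I$. The $i$th \emph{longitude} $\lambda_i\in\pi_1\Sigma$ runs across the bottom disk to the $i$th strand, up a parallel of that strand, and back by way of the top disk and the vertical arc. We choose the parallel so that $x_i$ has coefficient zero in $[\lambda_i]\in H_1(E)$. Then $x_i'=\lambda_i^{-1}x_i\lambda_i$, and $\pi_1\Sigma$ is generated by the $x_i$ and the $\lambda_i$.

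Let $\Phat=\varprojlim\Phi/\gamma_k\Phi$. By Stallings' theorem, $\Phi\to\pi_1E$ induces isomorphisms on all lower central quotients. Hence there is a unique homomorphism
\begin{equation}\label{eq:psi}
\psi_L\co\pi_1E\to\Phat\qquad\text{with}\qquad\psi_L(x_i)=x_i\ \text{ for all }i.
\end{equation}
Its kernel is $\gamma_\omega\pi_1E=\bigcap_k\gamma_k\pi_1E$. The \emph{Milnor invariants} of $L$ are the coefficients of the Magnus expansions of the elements $\psi_L(\lambda_i)$. The Magnus expansion is injective on $\Phat$, so we may identify $\mu_L$ with the composite
\[
\mu_L\co\pi_1\Sigma\to\pi_1E\xrightarrow{\psi_L}\Phat.
\]

The next lemma is essentially due to Stallings \cite{Stallings} and Casson \cite{Casson}. We include the argument to cover our setting.

\begin{lemma}\label{lem:invariance}
If there is a topological, possibly wild, homology concordance $(W,A)$ from $(Y_0,L_0)$ to $(Y_1,L_1)$, then $\mu_{L_0}=\mu_{L_1}$.
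\end{lemma}

\begin{proof}
Let $X=W\sm A$ and $T=(S^2\times I)\cup Y_1^\circ$. Each square of $A$ meets $T$ in three of its sides, so $T\cup A$ is acyclic. Poincar\'e--Lefschetz duality gives
\[
H_k(X,Y_0^\circ\sm L_0)\cong H_c^{4-k}(X,T\sm A)\cong\check H^{4-k}(W,T\cup A)=0.
\]
The same holds at the other end. By Stallings' theorem there is a homomorphism $\pi_1X\to\Phat$ that fixes each $x_i$, and by uniqueness it restricts to both $\psi_{L_0}$ and $\psi_{L_1}$. The two copies of $x_i'$ are homotopic in $(S^2\times I)\sm A$. Therefore
\[
g=\psi_{L_0}(\lambda_i)\,\psi_{L_1}(\lambda_i)^{-1}
\]
commutes with $x_i$. If $g\ne1$, its leading term in the free Lie ring $\bigoplus_k\gamma_k\Phi/\gamma_{k+1}\Phi$ commutes with the generator $x_i$, and so is a nonzero multiple of it. This contradicts the normalization of the longitudes.
\end{proof}

\section{Extending unitary representations}\label{sec:extend}

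In this section we prove Proposition \ref{prop:extend}. We map onto $\Gamma$ from a group defined by a square system of equations over $F$, as in J.~P.~Levine's theory of algebraic closure \cite{JLevine}. We then single out the solutions lying on one real algebraic set through the trivial solution. These all factor through $\Gamma$, and we compute the mod $2$ degree of this set alone.

Since $j$ is onto on abelianizations, $\Gamma$ is generated by $j(F)$ together with finitely many elements $g_1,\dots,g_r\in[\Gamma,\Gamma]$. Let $\tilde F=F*\langle y_1,\dots,y_r\rangle$, and map $\tilde F$ onto $\Gamma$ by $j$ and $y_s\mapsto g_s$. Choose $w_s\in[\tilde F,\tilde F]$ mapping to $g_s$, and put
\[
G=\tilde F/\nc{y_1^{-1}w_1,\dots,y_r^{-1}w_r}.
\]
Thus $j$ factors as $F\to G\twoheadrightarrow\Gamma$.

\begin{lemma}\label{lem:kernel}
The kernel of $G\to\Gamma$ is contained in $\gamma_\omega G$.
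\end{lemma}

\begin{proof}
The map $F\to G$ is onto on abelianizations, so $F/\gamma_kF\to G/\gamma_kG$ is onto for every $k$. Its composite with $G/\gamma_kG\to\Gamma/\gamma_k\Gamma$ is bijective, so this last map is injective.
\end{proof}

Write $U=U(N)$, choose a basis of $F$, and let $M=\Hom(F,U)=U^m$. This is a closed connected manifold, whose dimension we denote by $d$. Let
\[
R=\Hom(G,U)=\{(a,b)\in U^m\times U^r\mid b_s=w_s(a,b)\text{ for all }s\},
\]
and let $p\co R\to M$ be the projection. The set $R$ is compact and real algebraic. Denote the trivial representations by $e\in R$ and $1\in M$.

Because $w_s$ is a product of commutators, the differential of the word map $w_s$ vanishes at $e$. We can therefore apply the analytic implicit function theorem there. For suitable small $\delta,\epsilon>0$, the set
\[
R_0=\{(a,b)\in R\mid\|a-1\|<\delta,\ \|b-1\|<\epsilon\}
\]
is the graph of a real analytic function on an open ball about $1\in M$. We use the Hilbert--Schmidt norm, so that $R_0$ is semialgebraic and invariant under conjugation.

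Let $V$ be the real Zariski closure of $R_0$. Then $R_0\subset V\subset R$, the set $R_0$ is open in $V$, and $V$ is compact and invariant under conjugation. Taking the Zariski closure does not change the dimension of a semialgebraic set \cite[\S2.8]{BCR}, so $\dim V=d$.

\begin{lemma}\label{lem:factor}
Every representation in $V$ factors through $\Gamma$.
\end{lemma}

\begin{proof}
For invertible matrices $B$ and $C$,
\[
BCB^{-1}C^{-1}-1=\bigl((B-1)(C-1)-(C-1)(B-1)\bigr)B^{-1}C^{-1}.
\]
It follows by induction that if $g\in\gamma_kG$, then the function $\rho\mapsto\rho(g)-1$ on $R_0$ vanishes to order at least $k$ at $e$. If $g\in\gamma_\omega G$, this analytic function therefore vanishes on the connected manifold $R_0$. It is polynomial in the real and imaginary parts of the matrix entries, so it vanishes on $V$. Now apply Lemma \ref{lem:kernel}.
\end{proof}

From now on, $p$ denotes the restriction $V\to M$, and all coefficients are in $\F$. A compact real algebraic set of dimension $d$ has a fundamental class $[V]\in H_d(V)$, represented by the sum of the $d$-simplices of a semialgebraic triangulation; see \cite{BH} or \cite[\S\S11.1, 11.3]{BCR}. It is the unique class that restricts to the generator of $H_d(V,V\sm\{v\})$ at every point $v$ with a neighborhood homeomorphic to $\R^d$. In particular, it is preserved by homeomorphisms of $V$.

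\begin{lemma}\label{lem:degree}
We have $p_*[V]=[M]$.
\end{lemma}

\begin{proof}
We use the localization method of Borel \cite{Borel}. Let $D\cong(\Z/2)^N$ be the group of diagonal matrices with entries $\pm1$, acting on $V$ and $M$ by conjugation. Since $R_0$ is a graph,
\[
p^{-1}(1)=\{e\}\sqcup C
\]
with $C$ compact and $D$-invariant. No point of $C$ is fixed by all of $D$. Indeed, if $(1,b)$ is fixed, then the $b_s$ are diagonal, so they commute and $b_s=w_s(1,b)=1$.

Write $H_D^*$ for Borel equivariant cohomology. It is a module over the polynomial ring $H^*(D)$. Since $H^i(V)=0$ for $i>d$, the top row of the Serre spectral sequence of the Borel construction gives an edge map
\[
H_D^n(V)\to H^{n-d}(D;H^d(V)).
\]
Evaluating on the $D$-invariant class $[V]$, we obtain an $H^*(D)$-linear map
\[
\int\co H_D^n(V)\to H^{n-d}(D).
\]
For $n=d$, this map forgets the equivariance and evaluates on $[V]$.

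Let $\theta\in H_D^d(M,M\sm\{1\})$ be the equivariant Thom class of the fixed point $1$. By excision,
\[
p^*\theta\in H_D^d(V,V\sm p^{-1}(1))=H_D^d(V,V\sm\{e\})\oplus H_D^d(V,V\sm C).
\]
Let $\theta_e,\theta_C\in H_D^d(V)$ be the images of the two components. Then
\[
p_*[V]=\Bigl(\int\theta_e+\int\theta_C\Bigr)[M].
\]
Since $p$ is a local homeomorphism at $e$, we have $\int\theta_e=1$.

It remains to show that $\int\theta_C=0$. For $c\in C$, the stabilizer $D_c$ is a proper subgroup of $D$, so there is a nonzero $u_c\in H^1(D)=\Hom(D,\F)$ that vanishes on $D_c$. A small invariant open neighborhood $O_c\subset V$ of the orbit of $c$ maps equivariantly to $D/D_c$. Hence $u_c$ is zero in $H_D^1(O_c)$. Cover $C$ by finitely many of these neighborhoods, let $O$ be their union, and let $u\ne0$ be the product of the corresponding classes $u_c$. Then $u$ is zero in $H_D^*(O)$, so it annihilates
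\[
H_D^*(O,O\sm C)=H_D^*(V,V\sm C).
\]
Thus $u\int\theta_C=\int u\theta_C=0$. Since $H^*(D)$ is a domain, $\int\theta_C=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
The complement of a point in $M$ has trivial $H_d$, so Lemma \ref{lem:degree} implies that $p\co V\to M$ is onto. By Lemma \ref{lem:factor}, a preimage of $a\in\Hom(F,U)$ gives a representation of $\Gamma$ whose composite with $j$ is $a$.
\end{proof}

\section{Changing the ambient manifold}\label{sec:change}

In this section we prove Theorem \ref{thm:criterion}. We need the following result, which is part of \cite[Theorem E]{IIKM}.

\begin{theorem}[Ionin--Ivanov--Kuzminskiy--Mikhailov]\label{thm:IIKM}
Let $G$ be a finitely generated group with $G/\gamma_kG\cong\Phi/\gamma_k\Phi$ for all $k$, where $\Phi$ is free of finite rank. Then $H_i(G/\gamma_\omega G)=0$ for all $i\ge2$.
\end{theorem}

Throughout, $Y=H\cup_\Sigma E$ is the decomposition associated to the Heegaard string link $L$, and $F=\pi_1E$. The implication \eqref{it:all}$\Rightarrow$\eqref{it:one} is immediate.

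\begin{proof}[Proof that \eqref{it:one} implies \eqref{it:alg}]
Let $L'\subset Y'$ satisfy $\mu_{L'}=\mu_L$. Using the longitudes to identify the two handlebodies, write $Y'=H\cup_\Sigma E'$. Put
\[
\Gamma=\psi_{L'}(\pi_1E')\cong\pi_1E'/\gamma_\omega\pi_1E'.
\]
Since $E$ is a handlebody, $\pi_1\Sigma\to F$ is onto. Hence
\[
\psi_L(F)=\mu_L(\pi_1\Sigma)=\mu_{L'}(\pi_1\Sigma)\subset\Gamma,
\]
and $\psi_L$ defines a homomorphism $j\co F\to\Gamma$. Both $\Phi\to F$ and the composite $\Phi\to\Gamma$ induce isomorphisms on lower central quotients, so $j$ does too. Killing the meridians turns $\psi_{L'}$ into an epimorphism $q\co\pi_1Y'\to Q$.

The homomorphisms $j$ and $\psi_{L'}$ agree on $\pi_1\Sigma$, so they are induced by maps
\begin{equation}\label{eq:maps}
E\longrightarrow K(\Gamma,1)\longleftarrow E'
\end{equation}
that agree on $\Sigma$. Both are homology equivalences, by Theorem \ref{thm:IIKM}.

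Let $T=H\cup E\cup E'$, where all three pieces are glued along $\Sigma$. By van Kampen's theorem there is a map $T\to K(Q,1)$ that induces $f$ on $\pi_1Y$ and $q$ on $\pi_1Y'$. Its restriction to the closed manifold $E\cup-E'$ factors up to homotopy through $K(\Gamma,1)$. In $H_3(T)$, the difference of the fundamental classes of $Y$ and $Y'$ is the fundamental class of $E\cup-E'$. Since $H_3(\Gamma)=0$, we conclude that $f_*[Y]=q_*[Y']$.
\end{proof}

\begin{proof}[Proof that \eqref{it:one} implies \eqref{it:all}]
Keep the notation of the previous proof. Let $L_1$ be any string link in $Y$, with associated handlebody $H_1$. A spine of $H_1$ can be made disjoint from a spine of $E$, so after an isotopy we may assume that $H_1$ lies in the interior of $H$. The inclusion $H\subset Y'$ then defines a string link $L_1'$ in $Y'$. If $C=H\sm\operatorname{int}H_1$, the exteriors of $L_1$ and $L_1'$ are $C\cup_\Sigma E$ and $C\cup_\Sigma E'$.

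By Mayer--Vietoris, the maps \eqref{eq:maps} extend by the identity on $C$ to homology equivalences
\[
C\cup_\Sigma E\longrightarrow C\cup_\Sigma K(\Gamma,1)\longleftarrow C\cup_\Sigma E'.
\]
In particular, $L_1$ and $L_1'$ have the same longitudes on $\partial H_1$. Stallings' theorem shows that $\psi_{L_1}$ and $\psi_{L_1'}$ are both induced by one homomorphism defined on the fundamental group of the middle space. They therefore agree on $\pi_1\partial H_1$, which means that $\mu_{L_1}=\mu_{L_1'}$.
\end{proof}

\begin{proof}[Proof that \eqref{it:alg} implies \eqref{it:one}]
Since $j$ induces isomorphisms on lower central quotients, there is a homomorphism $\kappa\co\Gamma\to\Phat$ with $\kappa\circ j=\psi_L$.

Choose generators $g_1,\dots,g_r$ of $\Gamma$. Let $E_1$ be the interior connected sum of $E$ with $r$ copies of $S^1\times S^2$, and let $Y_1=H\cup_\Sigma E_1$. Sending the new free generators to the $g_s$ extends $j$ to an epimorphism $\pi_1E_1\to\Gamma$. This induces an epimorphism $\pi_1Y_1\to Q$, under which the fundamental class of $Y_1$ maps to $f_*[Y]=q_*[Y']$. Oriented bordism agrees with homology in dimension three, so there is a connected smooth cobordism from $Y_1$ to $Y'$ over $K(Q,1)$.

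We may take this cobordism to have only $2$-handles, by a standard handle-trading argument (compare \cite{CGO}). First cancel the $0$- and $4$-handles. Since $\pi_1Y_1\to Q$ is onto, the core of each $1$-handle can be closed up in $Y_1\times I$ to a circle that is trivial in $Q$. Surgery on this circle replaces the $1$-handle by a $2$-handle, and the result is again a cobordism over $K(Q,1)$. Since $q$ is onto, the same argument from the other end removes the $3$-handles. Thus $Y'$ is obtained by integral surgery on a link $J\subset Y_1$ whose components are trivial in $Q$.

Isotope $J$ into $E_1$. Each component then represents an element of $\Gamma$ that is a product of conjugates of the $j(x_i)^{\pm1}$. Push a finger of a component along an arc in $E_1$ and across the $i$th strand of $L$. This is an isotopy of the framed link $J$ in $Y_1$, and it multiplies the class of the component by a conjugate of $j(x_i)^{\pm1}$. Every conjugate and both signs can be obtained, because $\pi_1E_1\to\Gamma$ is onto. After finitely many such moves, all components of $J$ are trivial in $\Gamma$.

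Let $E'$ be the result of surgery on $J\subset E_1$. Then $H\cup_\Sigma E'\cong Y'$, so $E'$ is the exterior of a string link $L'$ in $Y'$. The map $E_1\to K(\Gamma,1)$ extends over the trace of the surgery. Restricting it to $E'$ and composing with $\kappa$, we get a homomorphism $\pi_1E'\to\Phat$ whose restriction to $\pi_1\Sigma$ is $\mu_L$. It fixes each $x_i$, so it equals $\psi_{L'}$ by the uniqueness in \eqref{eq:psi}. Abelianizing shows that the longitudes of $L$ are also those of $L'$. Hence $\mu_{L'}=\mu_L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
A degree one map $Y'\to Y$ is onto on fundamental groups, so condition \eqref{it:alg} of Theorem \ref{thm:criterion} holds with $\Gamma=F$. Given a ribbon homology cobordism and a string link in $Y$, general position makes the attaching regions of the handles disjoint from the associated handlebody $H$. The product $H\times I$ then provides a smooth homology concordance to a string link in $Y'$, and Lemma \ref{lem:invariance} applies. The last assertion follows from Theorem \ref{thm:order}.
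\end{proof}

\section{Recovering the manifold}\label{sec:recover}

It remains to prove Proposition \ref{prop:carry}. We start with the fact about algebraic sets that is used in \cite{Agol}.

\begin{lemma}\label{lem:agol}
Let $Z\subset R$ be real algebraic sets. If there is a surjective polynomial map $Z\to R$, then $Z=R$.
\end{lemma}

\begin{proof}
Suppose not, and let $d$ be the largest dimension of an irreducible component of $R$ that is not contained in $Z$. A component of $Z$ lies in a component of $R$, and it either equals that component or has dimension less than $d$. So $Z$ has fewer components of dimension at least $d$ than $R$ does. On the other hand, each component of $R$ is the Zariski closure of the image of some component of $Z$, whose dimension must be at least as large. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:inject}
If each of $Y$ and $Y'$ carries the other, then there is an injective homomorphism $\pi_1Y\to\pi_1Y'$ taking $[Y]$ to $[Y']$.
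\end{lemma}

\begin{proof}
Write $\pi=\pi_1Y$ and $\pi'=\pi_1Y'$, and let
\[
\pi\xrightarrow{f}Q\xleftarrow{q}\pi'\qquad\text{and}\qquad\pi'\xrightarrow{f'}Q'\xleftarrow{q'}\pi
\]
be as in the definition. Fix $N$. For a finitely generated group $G$, let $R(G)=\Hom(G,U(N))$, a real algebraic set. The epimorphisms $q$ and $q'$ identify $R(Q)$ and $R(Q')$ with algebraic subsets of $R(\pi')$ and $R(\pi)$. By hypothesis, the polynomial maps
\[
f^*\co R(Q)\to R(\pi)\qquad\text{and}\qquad f'^*\co R(Q')\to R(\pi')
\]
are onto. Let $Z=(f^*)^{-1}(R(Q'))$. Then $Z\subset R(Q)\subset R(\pi')$, and $f'^*\circ f^*$ maps $Z$ onto $R(\pi')$. Lemma \ref{lem:agol} gives $R(Q)=R(\pi')$.

This holds for every $N$, so $\ker q$ dies in every finite quotient of $\pi'$. As $\pi'$ is residually finite, $q$ is an isomorphism. We observed in the introduction that $f$ is injective, so $q^{-1}\circ f$ is the required map.
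\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:carry}]
Take prime decompositions
\[
Y=Y_1\conn\cdots\conn Y_r,\qquad Y'=Y_1'\conn\cdots\conn Y_s',
\]
where $S^3$ is the empty sum. By geometrization, each summand is either aspherical or the Poincar\'e sphere with one of its orientations. In either case its fundamental group is nontrivial, freely indecomposable, and not cyclic. The third homology of that group is $\Z$ or $\Z/120$, and it is generated by the fundamental class of the summand. Moreover,
\[
H_3(\pi_1Y)=\bigoplus_iH_3(\pi_1Y_i),\qquad[Y]=\sum_i[Y_i],
\]
and likewise for $Y'$.

Let $h\co\pi_1Y\to\pi_1Y'$ be given by Lemma \ref{lem:inject}. By the Kurosh subgroup theorem, the restriction of $h$ to $\pi_1Y_i$ is conjugate to an injection
\[
h_i\co\pi_1Y_i\to\pi_1Y'_{\sigma(i)}
\]
for some index $\sigma(i)$. Inner automorphisms act trivially on homology, so for each $k$ we have
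\[
\sum_{\sigma(i)=k}(h_i)_*[Y_i]=[Y_k']\ne0.
\]
Hence $\sigma$ is onto and $r\ge s$. By symmetry $r=s$. Thus $\sigma$ is a bijection, and $(h_i)_*[Y_i]=[Y'_{\sigma(i)}]$ for each $i$.

Suppose that $Y'_{\sigma(i)}$ is aspherical. Then $\pi_1Y_i$ is torsion-free, so $Y_i$ is aspherical as well, and $h_i$ is induced by a degree one map. Therefore $h_i$ is onto, and hence an isomorphism. By the rigidity of closed aspherical $3$-manifolds (see \cite[\S2.1]{AFW}), it is induced by a homeomorphism, which preserves orientation.

Otherwise both summands are Poincar\'e spheres, and $h_i$ is an isomorphism of binary icosahedral groups. If the orientations were opposite, this group would have an automorphism acting by $-1$ on $H_3=\Z/120$. After composing with an inner automorphism, we could assume that it preserves a Sylow $3$-subgroup $\Z/3$. But every automorphism of $\Z/3$ acts trivially on $H_3(\Z/3)$, which maps onto the $3$-primary part of $\Z/120$. So the orientations agree.

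The oriented prime summands of $Y$ and $Y'$ are therefore the same, and $Y\cong Y'$.
\end{proof}

\end{document}
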